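\documentclass[a4paper,10pt]{amsart}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}[1]{\mathrm{SL}_{#1}(\RR)}
\newcommand{\SO}[1]{\mathrm{SO}(#1)}
\newcommand{\Spin}[1]{\mathrm{Spin}(#1)}
\newcommand{\U}[1]{\mathrm{U}_{#1}(\CC)}
\newcommand{\SU}[1]{\mathrm{SU}_{#1}(\CC)}
\newcommand{\UH}{\mathrm{U}_1(\HH)}
\newcommand{\Padm}{\Pi^{\mathrm{adm}}}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\Defn}[1]{\textbf{#1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\newenvironment{pmat}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
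\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{consequence}[proposition]{Consequence}
\newtheorem{observation}[proposition]{Observation}
\theoremstyle{definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\setlist[enumerate,1]{label={\rm(\alph*)}}

\begin{document}

\title[A short construction of spin covers]{A short construction of the spin covers of maximal compact subgroups of Kac--Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the maximal compact subgroup of a split real Kac--Moody group. Ghatei, Horn, K\"ohl and Wei\ss\ constructed spin covers of $K$ as amalgams, determined their degrees, and gave presentations of the spin-extended Weyl groups inside them. We give a short proof of these results that treats all generalized Cartan matrices at once. Each factor two in the degree is detected by an explicit representation that is trivial on all circle groups outside one component of the diagram modulo two. No reduction to simply laced diagrams is needed. The proof uses only the $BN$-pair, the solution of the word problem in Coxeter groups, and the groups $\SO3$, $\U2$ and $\SO4$.
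\end{abstract}

\maketitle

\section{Introduction}

Their study of fermionic billiards led Damour and Hillmann \cite[Section~3.5]{DH} to conjecture that the group $K(E_{10})$ has a double cover containing a spin extension of the Weyl group. Here $K(\Pi)$ denotes the fixed group of the Cartan--Chevalley involution of the simply connected split real Kac--Moody group with diagram $\Pi$. Ghatei, Horn, K\"ohl and Wei\ss\ \cite{GHKW} proved the conjecture and extended it to all diagrams. In this article we give a short proof of their theorems.

For simply laced diagrams the statements are the following.

\begin{mainthm}[\cite{GHKW}]\label{thm:A}
Let $\Pi$ be a connected simply laced diagram on $I=\{1,\dots,n\}$. Put $G_i=\Spin2$ and, for $i<j$,
\[
G_{ij}=\begin{cases}
\Spin3 & \text{if $i$ and $j$ are adjacent},\\
(\Spin2\times\Spin2)/\gen{(-1,-1)} & \text{otherwise}.
\end{cases}
\]
Embed $G_i$ and $G_j$ in $G_{ij}$ as the upper left and the lower right block, and let $\Spin\Pi$ be the universal enveloping group of this amalgam. Then the union of the $G_{ij}$, glued along the $G_i$, injects into $\Spin\Pi$, and the canonical map $\Spin\Pi\to K(\Pi)$ is a central extension with kernel of order two.
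\end{mainthm}

\begin{mainthm}[\cite{GHKW}]\label{thm:B}
In this situation let $r_i=\cos\frac\pi4+\sin\frac\pi4\,e_1e_2\in G_i$. The subgroup $\gen{r_i\mid i\in I}$ of $\Spin\Pi$ is presented by the relations $r_i^8=1$ together with
\begin{align*}
r_ir_jr_i&=r_jr_ir_j,\quad r_j^{-1}r_i^2r_j=r_i^2r_j^2 &&\text{for adjacent $i,j$},\\
r_ir_j&=r_jr_i &&\text{for non-adjacent $i,j$}.
\end{align*}
\end{mainthm}

Now let $\Pi$ be the diagram of an arbitrary generalized Cartan matrix $(a(i,j))$. Let $\Padm$ be the graph in which $i$ and $j$ are adjacent if $a(i,j)$ and $a(j,i)$ are both odd. An admissible colouring $\kappa:I\to\{1,2\}$ selects certain components of $\Padm$, say $c(\Pi,\kappa)$ of them, whose circle groups are to be doubled. This gives an amalgam with universal enveloping group $\Spin{\Pi,\kappa}$, generated by one-parameter groups $\gamma_i$; see Section~\ref{sec:adm}. Theorems~\ref{thm:A} and~\ref{thm:B} follow from the general result, whose notation is explained in Section~\ref{sec:conv}.

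\begin{mainthm}[{\cite[Sections~17 and~18]{GHKW}}]\label{thm:C}
Let $\Pi$ be any diagram and $\kappa$ an admissible colouring.
\begin{enumerate}
\item The canonical map $\rho:\Spin{\Pi,\kappa}\to K(\Pi)$ is a central extension with kernel $(\ZZ/2\ZZ)^{c(\Pi,\kappa)}$.
\item The subgroup generated by the elements $r_i=\gamma_i(\pi/2)$ is presented by the relations
\begin{align}
r_i^{4\kappa(i)}&=1, \tag{R1}\\
r_j^{-1}r_i^2r_j&=r_i^2r_j^{2n(i,j)} &&\text{for } i\ne j, \tag{R2}\\
\underbrace{r_ir_jr_i\cdots}_{m_{ij}}&=\underbrace{r_jr_ir_j\cdots}_{m_{ij}} &&\text{for spherical pairs }\{i,j\}. \tag{R3}
\end{align}
\end{enumerate}
\end{mainthm}

The proof in \cite{GHKW} starts from the presentation of $K(\Pi)$ as an amalgam, due to De Medts, Gramlich and Horn \cite{DGH}, and from a classification of continuous amalgams. The main difficulty is to show that the doubled circles do not collapse in $\Spin{\Pi,\kappa}$. For simply laced $\Pi$ this is done by integrating a generalized spin representation of Hainke, K\"ohl and Levy \cite{HKL}. An arbitrary diagram is first mapped onto a doubly laced one, by means of epimorphisms in rank two, and this is then unfolded into a larger simply laced diagram. The later articles \cite{HK} on fundamental groups and \cite{LK} on higher spin representations take the covers from \cite{GHKW}.

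Our proof rests on a parity remark (Observation~\ref{obs:key}). If $C$ is a selected component, $j\in C$ and $i\notin C$, then $a(i,j)$ is even. This allows a representation to be \emph{trivial on every circle outside $C$}. Inside $C$ the Cartan matrix is symmetric modulo two, so the circles there can act through commuting and anticommuting square roots of $-1$. On a double edge this amounts to projecting the double cover $\U1\times\SU2$ of $\U2$ to its first factor. The epimorphism used in \cite{GHKW} is the projection to the second factor, which is not always compatible with the coverings and therefore has to be supplemented by unfolding. We need neither of the two changes of diagram.

We also work with parametrized circles throughout, so that no amalgams have to be classified and no automorphisms have to be lifted. The kernel of $\rho$ is found directly by shortening words. Thus, also in the simply laced case, we use no Lie algebra representation, no simple connectedness of buildings, and no previously known presentation of $K(\Pi)$ or of the extended Weyl group.

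Several ingredients are borrowed. For simply laced $\Pi$ our representation is of the kind used in \cite{HKL,GHKW}, and the sign rule defining it is a standard cocycle, cf.\ \cite[Section~3]{LK}. When $C$ is a single vertex, its infinitesimal counterpart is found among the one-dimensional representations described by Stokman \cite{Sto}. Harring and K\"ohl \cite{HK} likewise consider the components of $\Padm$ one at a time. The word argument follows the method of Kac and Peterson \cite{KP} for unitary forms. The projection in type $\mathrm G_2$ and the comparison of orders in Section~\ref{sec:weyl} have counterparts in \cite{GHKW}. All of these ingredients are proved below.

Sections~\ref{sec:conv}, \ref{sec:K} and~\ref{sec:rank2} fix notation and collect the background. Section~\ref{sec:adm} defines the amalgam. Theorems~\ref{thm:C}(a) and~\ref{thm:A} are proved in Section~\ref{sec:cover}, and Theorems~\ref{thm:C}(b) and~\ref{thm:B} in Section~\ref{sec:weyl}.

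\part{Basics}

\section{Conventions}\label{sec:conv}

\begin{notation}
We fix a generalized Cartan matrix $(a(i,j))$ over $I=\{1,\dots,n\}$, not necessarily symmetrizable or indecomposable, and regard its entries as part of its diagram $\Pi$. Let $n(i,j)\in\{0,1\}$ be the residue of $a(i,j)$ modulo two. For $i\neq j$ put $q_{ij}=a(i,j)a(j,i)$. The pair $\{i,j\}$ is \Defn{spherical} if $q_{ij}\le3$. We set $m_{ij}=2,3,4,6$ for $q_{ij}=0,1,2,3$, and $m_{ij}=\infty$ otherwise.
\end{notation}

\begin{notation}
An \Defn{amalgam} consists of groups $G_i$, groups $G_{ij}=G_{ji}$ for $i\ne j$, and homomorphisms $G_i\to G_{ij}$. Its \Defn{universal enveloping group} is the colimit, which is unique up to unique isomorphism. A homomorphism defined on it is the same as a compatible family of homomorphisms defined on the $G_i$ and $G_{ij}$.
\end{notation}

\begin{notation}
We write $\qi,\qj$ for the standard generators of the quaternions $\HH$, put $\CC=\RR+\RR\qi$, and denote the groups of elements of norm one by $\U1\le\UH$.
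\end{notation}

\section{The group $K(\Pi)$}\label{sec:K}

In this section we state the standard facts that we use and derive the Iwasawa decomposition from them.

Let $G$ be the (minimal) simply connected split real Kac--Moody group of type $\Pi$. It is generated by the images of monomorphisms $\varphi_i:\SL2\to G$. Put
\[
h_i(\lambda)=\varphi_i\begin{pmat}\lambda&0\\0&\lambda^{-1}\end{pmat},\qquad
k_i(x)=\varphi_i\begin{pmat}\cos x&\sin x\\-\sin x&\cos x\end{pmat},\qquad
K_i=k_i(\RR),\qquad t_i=k_i(\pi)=h_i(-1).
\]
For the following properties see \cite{Tits87} and \cite[Chapter~7]{Mar}.
\begin{enumerate}[label={\rm(G\arabic*)}]
\item The $h_i$ identify $(\RR^\times)^n$ with a subgroup $T$ of $G$. Conjugation by $h_i(\lambda)$ acts on $\varphi_j(\SL2)$ by multiplying the two off-diagonal entries by $\lambda^{\pm a(i,j)}$.
\item $G$ has a $BN$-pair with $B\cap N=T$. Its Weyl group $W=N/T$ is the Coxeter group with generators $s_i=k_i(\pi/2)T$ and Coxeter matrix $(m_{ij})$. The group $\varphi_i^{-1}(B)$ consists of the upper triangular matrices, and $P_i:=B\cup Bs_iB=\varphi_i(\SL2)B$.
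\item The Cartan--Chevalley involution $\omega$ induces the transpose-inverse map on each $\varphi_i(\SL2)$, and $B\cap\omega(B)=T$.
\item For a spherical pair, the images of $\varphi_i$ and $\varphi_j$ generate the simply connected group of the corresponding subdiagram. This is $\SL2\times\SL2$, $\SL3$, $\mathrm{Sp}_4(\RR)$ or split $\mathrm G_2$, and it meets $B$ in its own standard Borel subgroup.
\end{enumerate}
As for any $BN$-pair, $G$ is the disjoint union of the sets $BwB$, and $BwB=Bs_{i_1}B\cdots Bs_{i_l}B$ for every reduced expression $w=s_{i_1}\cdots s_{i_l}$.

A \Defn{braid move} replaces a segment $(i,j,i,\dots)$ of length $m_{ij}<\infty$ in a word over $I$ by $(j,i,j,\dots)$. We use Tits' solution of the word problem \cite[Theorem~2.33]{AB} in the following form.
\begin{enumerate}[label={\rm(W)}]
\item A word that is not reduced in $W$ can be transformed by braid moves into a word with two equal adjacent letters.
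\end{enumerate}

Let $K=K(\Pi)$ be the fixed group of $\omega$, and let $M=K\cap B$.

\begin{lemma}\label{lem:K}
The following hold.
\begin{enumerate}
\item $M$ is elementary abelian of order $2^n$ with basis $t_1,\dots,t_n$, and $t_ik_j(x)t_i^{-1}=k_j((-1)^{a(i,j)}x)$.
\item If $x\notin\pi\ZZ$, then $k_i(x)\in Bs_iB$.
\item If $w=s_{i_1}\cdots s_{i_l}$ is reduced, then $K\cap BwB\subseteq K_{i_1}\cdots K_{i_l}M$. In particular, the $K_i$ generate $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (G3) we have $M\le T$, and $\omega$ inverts $T$. So (a) follows from (G1). Part (b) holds because $k_i(x)\in P_i\setminus B$. Gram--Schmidt orthonormalization in $\SL2$ gives $P_i=K_iB$. Hence
$BwB\subseteq P_{i_1}\cdots P_{i_l}=K_{i_1}\cdots K_{i_l}B$, and intersecting with $K$ proves (c).
\end{proof}

\begin{consequence}\label{cons:Kij}
For a spherical pair, $K_{ij}:=\gen{K_i,K_j}$ is the maximal compact subgroup of the group in {\rm(G4)}. Moreover, $K_{ij}\cap M=\gen{t_i,t_j}$ and
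\[
K_{ij}=\underbrace{K_iK_jK_i\cdots}_{m_{ij}}\,\gen{t_i,t_j}.
\]
\end{consequence}

\begin{proof}
Apply Lemma~\ref{lem:K} to the group in (G4). Every element of $\gen{s_i,s_j}$ has a reduced expression that is a subword of the word $(i,j,i,\dots)$ of length $m_{ij}$.
\end{proof}

\section{Diagrams of type $\mathrm A_2$, $\mathrm C_2$ and $\mathrm G_2$}\label{sec:rank2}

In this section we describe the classical double covers of $\SO3$, $\U2$ and $\SO4$ by a common formula.

\begin{notation}
Consider the following subgroups of $\UH\times\UH$:
\[
H_1=\{(p,p)\mid p\in\UH\}\cong\Spin3,\qquad H_2=\U1\times\UH,\qquad H_3=\UH\times\UH\cong\Spin4.
\]
Let $\eps\in\{0,1\}$ be the residue of $q\in\{1,2,3\}$ modulo two. Then $H_q$ contains the one-parameter groups
\[
\xi(x)=\bigl(e^{\qi x/2},e^{\qi x/2}\bigr),\qquad \eta_q(x)=\bigl(e^{\eps\qj x/2},e^{q\qj x/2}\bigr).
\]
\end{notation}

\begin{lemma}\label{lem:rank2}
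Let $a(i,j)=-1$ and $a(j,i)=-q$ with $q\in\{1,2,3\}$. There is an epimorphism $H_q\to K_{ij}$ with kernel $\{\pm(1,1)\}$ that maps $\xi(x)$ to $k_i(x)$ and $\eta_q(x)$ to $k_j(x)$.
\end{lemma}

\begin{proof}
For $q=1$ the elements $k_i(x)$ and $k_j(x)$ of $K_{ij}=\SO3$ are rotations through $x$ about perpendicular axes. The action of $\UH$ on the pure quaternions by conjugation gives the required map.

For $q=2$ we have $K_{ij}=\U2$. In suitable coordinates the long root gives $k_i(x)=\diag(e^{\qi x},1)$ and the short root gives $k_j(x)=\begin{pmat}\cos x&\sin x\\-\sin x&\cos x\end{pmat}$. Identify $\UH$ with $\SU2$ by $\qi\mapsto\diag(\qi,-\qi)$ and $\qj\mapsto\begin{pmat}0&1\\-1&0\end{pmat}$, and map $(p,p')\in H_2$ to the product of the scalar $p$ and the matrix $p'$.

For $q=3$ we have $K_{ij}=H_3/\{\pm(1,1)\}$, acting on the seven-dimensional module $\operatorname{Im}\HH\oplus\HH$ of $\mathrm G_2$ by $(p,p')\cdot(y,y')=(pyp^{-1},p'y'p^{-1})$; see \cite[Sections~1.10 and~1.13]{Yok}. It remains to locate the two circles. Write
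\[
k_i(x)=\pm(e^{ux/2},e^{u'x/2}),\qquad k_j(x)=\pm(e^{vx/2},e^{v'x/2})
\]
with pure quaternions $u,u',v,v'$. Then $k_i$ rotates three orthogonal planes with speeds $|u|$ and $\frac12\bigl||u|\pm|u'|\bigr|$, and similarly for $k_j$. The non-zero weights of the module are the short roots, so the speeds are $1,1,0$ for $k_i$ and $2,1,1$ for $k_j$. Hence $(|u|,|u'|)$ is $(1,1)$ or $(0,2)$, and $(|v|,|v'|)$ is $(1,3)$ or $(2,0)$. The second alternatives would make $t_i$ or $t_j$ central, contrary to Lemma~\ref{lem:K}(a). Since $t_i=\pm(u,u')$ inverts $K_j$, we have $u\perp v$ and $u'\perp v'$. After conjugating in each factor, $u=u'=\qi$, $v=\qj$ and $v'=3\qj$.
\end{proof}

\part{Arbitrary diagrams}

\section{Admissible colourings and their amalgams}\label{sec:adm}

In this section we recall the definition of $\Spin{\Pi,\kappa}$ from \cite[Section~16]{GHKW}, in the coordinates just introduced.

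\begin{definition}
Let $\Padm$ be the graph on $I$ whose edges are the pairs with $a(i,j)$ and $a(j,i)$ both odd. A map $\kappa:I\to\{1,2\}$ is an \Defn{admissible colouring} if it is constant on the components of $\Padm$, and $\kappa(j)=1$ whenever there is an $i$ with $a(i,j)$ odd and $a(j,i)$ even. We call the components of $\Padm$ of colour $2$ the \Defn{spin components}. Their number is $c=c(\Pi,\kappa)$.
\end{definition}

From now on $\kappa$ is a fixed admissible colouring. The definition gives at once:

\begin{observation}\label{obs:key}
If $j$ lies in a spin component $C$ and $a(i,j)$ is odd, then $a(j,i)$ is odd and $i\in C$.
\end{observation}

\begin{definition}\label{def:amalgam}
Let $G_i$ be the circle group $\RR/2\pi\kappa(i)\ZZ$, written multiplicatively, and let $\gamma_i(x)$ be the class of $x\in\RR$. For $i\ne j$ consider the relations
\begin{equation}\label{eq:star}
\gamma_i(\pi)\,\gamma_j(x)\,\gamma_i(\pi)^{-1}=\gamma_j\bigl((-1)^{a(i,j)}x\bigr)\qquad(x\in\RR).
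\end{equation}
Define $G_{ij}$, together with maps from $G_i$ and $G_j$, according to the value of $q=q_{ij}$.
\begin{enumerate}
\item If $q=0$, then $G_{ij}=G_i\times G_j$.
\item If $1\le q\le3$, name the vertices so that $a(i,j)=-1$, with $i<j$ if $q=1$. Let $G_{ij}=H_q$ if $\kappa(i)=2$, and $G_{ij}=H_q/\{\pm(1,1)\}$ if $\kappa(i)=1$. Map $\gamma_i(x)$ to $\xi(x)$ and $\gamma_j(x)$ to $\eta_q(x)$. The periods match, since $\kappa(j)=\kappa(i)$ for odd $q$ and $\kappa(j)=1$ for $q=2$.
\item If $q\ge4$, then $G_{ij}$ is the free product of $G_i$ and $G_j$ modulo the relations \eqref{eq:star} for $(i,j)$ and for $(j,i)$.
\end{enumerate}
The \Defn{spin group} $\Spin{\Pi,\kappa}$ is the universal enveloping group of this amalgam. We keep the symbols $\gamma_i(x)$ and $G_i$ for their images in $G_{ij}$ and in $\Spin{\Pi,\kappa}$.
\end{definition}

\begin{lemma}\label{lem:local}
The relations \eqref{eq:star} hold in every $G_{ij}$, for both orders of $i$ and $j$. There is an epimorphism $G_{ij}\to\gen{K_i,K_j}$ with $\gamma_i(x)\mapsto k_i(x)$ and $\gamma_j(x)\mapsto k_j(x)$. For a spherical pair, in either order,
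\begin{equation}\label{eq:product}
G_{ij}=\underbrace{G_iG_jG_i\cdots}_{m_{ij}}\,\gen{\gamma_i(\pi),\gamma_j(\pi)}.
\end{equation}
\end{lemma}

\begin{proof}
The relations need checking only in $H_q$. There $\xi(\pi)=(\qi,\qi)$ inverts $\eta_q(x)$, while $\eta_q(\pi)=(\qj^\eps,\qj^q)$ inverts $\xi(x)$ for odd $q$ and is central for $q=2$. The epimorphism exists by (G4), Lemma~\ref{lem:rank2} and Lemma~\ref{lem:K}(a) in the three respective cases. For a spherical pair its kernel is $\gen{\gamma_i(2\pi),\gamma_j(2\pi)}$, so \eqref{eq:product} follows from Consequence~\ref{cons:Kij}.
\end{proof}

By \eqref{eq:star}, the next lemma applies to the elements $d_i=\gamma_i(\pi)$.

\begin{lemma}\label{lem:D}
Let $D$ be a group generated by elements $d_i$, $i\in I$, with $d_i^{2\kappa(i)}=1$ and $d_id_jd_i^{-1}=d_j^{(-1)^{a(i,j)}}$. Then $z_i=d_i^2$ is central, satisfies $z_i^{\kappa(i)}=1$, and depends only on the component of $\Padm$ containing $i$. For $Z=\gen{z_i\mid i\in I}$ we have $|Z|\le2^c$ and $|D/Z|\le2^n$.
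\end{lemma}

\begin{proof}
Conjugating twice shows that $z_i$ is central. If $a(i,j)$ and $a(j,i)$ are odd, then $d_id_jd_i^{-1}d_j^{-1}$ equals both $d_j^{-2}$ and $d_i^2$, so $z_i=z_j^{-1}=z_j$. Thus $Z$ has one generator of order at most two for each spin component. Modulo $Z$ the $d_i$ commute and have order at most two.
\end{proof}

\begin{remark}
We compare Definition~\ref{def:amalgam} with \cite{GHKW}; the proofs below do not depend on this. The element $\gamma_i(x)$ corresponds to $\cos\frac{x}{\kappa(i)}+\sin\frac{x}{\kappa(i)}\,e_1e_2\in\Spin2$. For spherical pairs we have only changed coordinates. The orientations of the circles are immaterial, because each $G_{ij}$ has automorphisms that invert one circle and fix the other. For $H_q$ these are the conjugations by $(\qi,\qi)$ and $(\qj,\qj)$.

For $q_{ij}\ge4$, let $H$ be the group attached to a pair with $q\le2$ that has the same parities and colours, and let $E=\gen{\gamma_i(\pi),\gamma_j(\pi)}\le H$. The group used in \cite{GHKW} is $L=G_iE*_EG_jE$. By \eqref{eq:star}, our $G_{ij}$ maps onto $L$ and onto $H$. In $G_{ij}$ the index of $G_i$ in $G_i\gen{\gamma_j(\pi)}$ is at most $2\kappa(j)$, and by Lemma~\ref{lem:D} it is at most $2$ if both Cartan entries are odd. In $H$ these bounds are attained and $G_i$ embeds. So this subgroup maps isomorphically onto $G_iE$, and likewise with $i$ and $j$ interchanged. The two inverse maps agree on $E$ and define an inverse of $G_{ij}\to L$.

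If $q_{ij}\geq 4$, both entries are even and $\kappa(i)\ne\kappa(j)$, then the list in \cite[Section~16]{GHKW}, read literally, doubles both circles. We double only the circle of colour $2$, as the degree stated in \cite[Theorem~17.1]{GHKW} requires.
\end{remark}

\section{Spin covers}\label{sec:cover}

In this section we prove Theorems~\ref{thm:C}(a) and~\ref{thm:A}. By Lemmas~\ref{lem:local} and~\ref{lem:K}(c), the $G_i$ generate $\Spin{\Pi,\kappa}$, and there is a canonical epimorphism
\[
\rho:\Spin{\Pi,\kappa}\to K,\qquad\gamma_i(x)\mapsto k_i(x).
\]
Inside $\Spin{\Pi,\kappa}$ put $D=\gen{\gamma_i(\pi)\mid i\in I}$, $z_i=\gamma_i(2\pi)$ and $Z=\gen{z_i\mid i\in I}$. By \eqref{eq:star}, the group $D$ normalizes every $G_i$, and $Z$ is central.

\begin{proposition}\label{prop:kernel}
The kernel of $\rho$ is $Z$.
\end{proposition}

\begin{proof}
Clearly $\rho(Z)=1$. Let $\rho(g)=1$, and write $g=g_1\cdots g_l\,d$ with $g_r\in G_{i_r}$, $d\in D$ and $l$ minimal. Elements of $D$ can be moved to the right through such a product without changing the word $(i_1,\dots,i_l)$. So no $g_r$ lies in $D$, and by \eqref{eq:product} the set $G_{i_1}\cdots G_{i_l}D$ is unchanged by braid moves. Two adjacent factors from the same circle could be merged, so (W) and minimality show that the word is reduced.

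By Lemma~\ref{lem:K}(b) we have $\rho(g_r)\in Bs_{i_r}B$, whence $1=\rho(g)\in Bs_{i_1}\cdots s_{i_l}B$. This forces $l=0$, that is, $g\in D$. Finally, $\rho$ maps $D/Z$, of order at most $2^n$, onto $M$, of order $2^n$. Hence $g\in Z$.
\end{proof}

\begin{proposition}\label{prop:rep}
For each spin component $C$ there is a real representation $\mu_C$ of $\Spin{\Pi,\kappa}$, of dimension $2^{|C|}$, with $\mu_C(z_i)=-1$ for $i\in C$ and $\mu_C(G_i)=1$ for $i\notin C$.
\end{proposition}

\begin{proof}
Let $V$ be the real vector space with basis $b_v$, $v\in(\ZZ/2\ZZ)^C$, and let $\delta_i\in(\ZZ/2\ZZ)^C$ be the $i$-th unit vector. For $i\in C$ define $X_i\in\End(V)$ by
\[
X_ib_v=(-1)^{v_i+\sum_{k\in C,\,k>i}a(i,k)v_k}\;b_{v+\delta_i}.
\]
Comparing signs gives
\begin{equation}\label{eq:X}
X_i^2=-1,\qquad X_iX_j=(-1)^{a(i,j)}X_jX_i
\end{equation}
for $i<j$. By Observation~\ref{obs:key} the Cartan matrix is symmetric modulo two on $C$, so \eqref{eq:X} holds for all $i,j\in C$. Define $\mu_C$ on the circles by
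\[
\mu_C(\gamma_i(x))=\begin{cases}
\cos\frac x2+\sin\frac x2\,X_i&\text{if }i\in C,\\
1&\text{if }i\notin C.
\end{cases}
\]
We must extend it to each $G_{ij}$. Let $q=q_{ij}$.

If $q=0$, the images of the two circles commute, as required.

If $q\ge4$, we check \eqref{eq:star}. It is trivial for $j\notin C$, and it follows from \eqref{eq:X} for $i,j\in C$. For $j\in C$ and $i\notin C$ it holds because $a(i,j)$ is even, by Observation~\ref{obs:key}.

Let $1\le q\le3$, with the vertices named as in Definition~\ref{def:amalgam}(b). If $i\notin C$, then $j\notin C$ by Observation~\ref{obs:key}, and we take the trivial homomorphism. If $i\in C$, then $G_{ij}=H_q$, and the projection to the first coordinate sends
\[
\gamma_i(x)\mapsto e^{\qi x/2},\qquad\gamma_j(x)\mapsto e^{\eps\qj x/2}.
\]
For odd $q$ we have $j\in C$, and we compose this projection with the algebra homomorphism $\HH\to\End(V)$, $\qi\mapsto X_i$, $\qj\mapsto X_j$, which exists by \eqref{eq:X}. For $q=2$ we have $j\notin C$ and $\eps=0$. The projection then takes values in $\CC$, and we compose it with $\CC\to\End(V)$, $\qi\mapsto X_i$.
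\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(a)]
By Proposition~\ref{prop:kernel} and Lemma~\ref{lem:D}, the kernel of $\rho$ is central and is generated by elements $z_C$ with $z_C^2=1$, one for each spin component $C$. These are independent, because $\mu_C(z_C)=-1$ and $\mu_C(z_{C'})=1$ for $C'\ne C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Here $\Padm=\Pi$, and $\kappa\equiv2$ is admissible with $c=1$. Identify $H_1$ with $\Spin3$ by $\qi=e_1e_2$ and $\qj=e_2e_3$. The amalgam of Theorem~\ref{thm:A} then differs from that of Definition~\ref{def:amalgam} only by the relations $z_i=z_j$ for non-adjacent $i,j$. These hold in $\Spin{\Pi,\kappa}$ by Lemma~\ref{lem:D}. Hence $\Spin\Pi=\Spin{\Pi,\kappa}$, and this is a central extension of $K$ by $Z\cong\ZZ/2\ZZ$.

Each group $G_i$ or $G_{ij}$ of Theorem~\ref{thm:A} maps to $K$ with kernel $\{1,\gamma_i(2\pi)\}$. Since $z_i\ne1$, it embeds in $\Spin\Pi$.

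It remains to see that there are no further identifications. Let $J\ne J'$ be two pairs, and put $K_0=\gen{K_i\mid i\in J\cap J'}$. An element of $K_J\cap K_{J'}$ lies in $BwB$ for some
\[
w\in\gen{s_i\mid i\in J}\cap\gen{s_i\mid i\in J'}=\gen{s_i\mid i\in J\cap J'}.
\]
By Lemma~\ref{lem:K}(c) it has the form $km$ with $k\in K_0$ and $m\in M$. Then $m\in M\cap K_J\cap K_{J'}\le K_0$ by Consequence~\ref{cons:Kij}. So $G_J\cap G_{J'}=\rho^{-1}(K_0)$ in $\Spin\Pi$. This is $G_i$ if $J\cap J'=\{i\}$ and $\{\pm1\}$ if $J\cap J'=\emptyset$, and these elements are already identified by the gluing.
\end{proof}

\part{Applications}

\section{Spin-extended Weyl groups}\label{sec:weyl}

In this section we prove Theorems~\ref{thm:C}(b) and~\ref{thm:B}. Note that in any group (R2) is equivalent to
\begin{equation}\label{eq:R2}
r_i^{-2}r_jr_i^2=r_j^{(-1)^{a(i,j)}}.
\end{equation}

\begin{lemma}\label{lem:braid}
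The elements $r_i=\gamma_i(\pi/2)$ of $\Spin{\Pi,\kappa}$ satisfy {\rm(R1)}, {\rm(R2)} and {\rm(R3)}.
\end{lemma}

\begin{proof}
Relation (R1) is clear, and \eqref{eq:R2} follows from \eqref{eq:star}. Relation (R3) is clear for $q_{ij}=0$, so it remains to check it in $H_q$. Put $u=(1+\qi)/\sqrt2$ and $v=(1+\qj)/\sqrt2$. Then $\xi(\pi/2)=(u,u)$ and $\eta_q(\pi/2)=(v^\eps,v^q)$, and
\[
uv^{\pm1}u=(\qi\pm\qj)/\sqrt2=v^{\pm1}uv^{\pm1}.
\]
This settles $q=1$. It also settles $q=3$, since $v^3=-v^{-1}$ and the braid relation of length three implies that of length six. For $q=2$ the first coordinates commute, and in the second $(u\qj)^2=-1=(\qj u)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(b)]
Let $\Gamma$ be the group presented by (R1), (R2) and (R3). Lemma~\ref{lem:braid} gives a homomorphism $f:\Gamma\to\Spin{\Pi,\kappa}$, and we must show that it is injective. The subgroup $D'=\gen{r_i^2\mid i\in I}$ of $\Gamma$ is normal by (R1) and (R2), and the resulting presentation of $\Gamma/D'$ is the Coxeter presentation of $W$. Thus $D'$ is the kernel of the composite of $\rho\circ f:\Gamma\to N$ with $N\to W$. In particular, $\ker f\le D'$.

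By \eqref{eq:R2} and Lemma~\ref{lem:D} we have $|D'|\le2^{n+c}$. On the other hand, $f(D')=D$ has order $|M|\,|Z|=2^{n+c}$ by Theorem~\ref{thm:C}(a). So $f$ is injective on $D'$, and hence on $\Gamma$.
\end{proof}

Taking $\Pi$ connected and simply laced and $\kappa\equiv2$, we obtain Theorem~\ref{thm:B}.

\begin{remark}
Suppose that $\kappa$ is the largest admissible colouring. Then (R1) may be weakened to $r_i^8=1$ for all $i$, as in \cite[Section~18]{GHKW}. Indeed, if $a(i,j)$ is odd and $a(j,i)$ is even, then by \eqref{eq:R2} the element $r_i^2$ both inverts and centralizes $r_j^2$, so $r_j^4=1$. Every component of colour $1$ contains such a vertex $j$, and the relation spreads along the edges of $\Padm$ as in Lemma~\ref{lem:D}.
\end{remark}

\end{document}
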